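\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\RH}{R_{\mathcal{H}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Heegner cycles and classes of admissible Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10 (primary), 14C25, 11G18 (secondary)}
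\keywords{Admissible covers, the $\mathcal{H}$-tautological ring, Heegner cycles.}

\begin{abstract}
We show that the $\mathcal{H}$-tautological Chow ring of the moduli space of stable $n$-pointed curves of genus $g$ is infinite-dimensional for all but finitely many pairs $(g,n)$ with $g\geq 1$. In genus one this happens exactly when $n\geq 11$. The proof obtains Heegner cycles for the weight $12$ cusp form by intersecting loci of Galois covers. We also exhibit a locus of cyclic triple covers of the projective line whose class is tautological in cohomology but not in the Chow ring.
\end{abstract}

\maketitle

Branched covers are one of the main sources of algebraic cycles on the moduli spaces $\Mbar_{g,n}$ of stable curves. One may fix the ramification profiles of the covers, or, more finely, their monodromy group and the conjugacy classes of the local monodromies.

Faber and Pandharipande (\cite{FP}) prove that the locus of covers of $\PP^1$ with given profiles has a tautological class. For targets of positive genus this fails, by work of Graber and Pandharipande, van Zelm, and Lian (\cite{GP}, \cite{vZ}, \cite{Li2}). Schmitt and van Zelm (\cite{SvZ}) develop the intersection theory of the spaces of admissible Galois covers. Building on their work, Lian (\cite{Li1}) introduces the \emph{$\mathcal{H}$-tautological ring} $\RH^*$, an enlargement of the tautological ring which is defined on all these spaces and contains all the classes above.

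The tautological ring of $\Mbar_{g,n}$ is spanned by finitely many decorated strata. The definition of $\RH^*(\Mbar_{g,n})$ involves all finite groups at once, and so leaves open a basic question: is this ring still finite-dimensional? Since classes of positive degree are nilpotent, it is the same to ask whether it is finitely generated. In this paper we show that the answer is negative for all but finitely many $(g,n)$ with $g\geq 1$. Definitions and conventions are collected in \S\ref{sec:back}.

\subsection{The $\mathcal{H}$-tautological ring}
In genus one we have a complete answer.

\begin{thm}\label{thm:one}
The ring $\RH^*(\Mbar_{1,n})$ is finite-dimensional if and only if $n\leq 10$. For $n=11$, the image of $\RH^6(\Mbar_{1,11})$ in $A^6(\M_{1,11})$ is already infinite-dimensional.
\end{thm}

The classes we construct survive when tails are attached to the marked points.

\begin{thm}\label{thm:high}
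Let $1\leq s\leq 11$. The space $\RH^{6+s}(\Mbar_{g,n})$ is infinite-dimensional whenever
\[
g\geq 1+\binom{s+1}{2} \qquad\text{and}\qquad n\geq 11-s .
\]
In particular, $\RH^*(\Mbar_{g,n})$ is infinite-dimensional for $g\geq 2$ and $n\geq 10$, and for $g\geq 67$ and $n\geq 0$.
\end{thm}

The space $\Mbar_{1,11}$ carries the motive of the cusp form $\Delta$ of weight $12$. Schoen (\cite{Sc}) discovered that cycles coming from complex multiplication span groups of infinite rank on Kuga--Sato varieties; see \cite{Lil} for higher weights. Our point is that suitable sums of such cycles are $\mathcal{H}$-tautological. The fixed locus of a Hecke correspondence contains the graph of a complex multiplication together with the graph of its conjugate, and the two cancel in the motive of $\Delta$. We separate them by means of covers with Heisenberg monodromy (\S\ref{sec:int}). Infinitely many of the resulting classes are non-zero, by the Gross--Zagier formula of Zhang (\cite{Zh}) and a theorem of Bump, Friedberg, and Hoffstein (\cite{BFH}).

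\subsection{Covers of the projective line}
The same cycles show that the theorem of \cite{FP} does not extend to cyclic covers with prescribed monodromy, even for the group of order $3$.

\begin{thm}\label{thm:triple}
Consider the cyclic triple covers of $\PP^1$ of genus one, with the generator acting by $e^{2\pi i/3}$ on the tangent lines at the three fixed points. Mark the fixed points and five further orbits, each in the cyclic order given by the generator. The class of the closure of this locus in $A^{13}(\Mbar_{1,18})$ is not tautological.
\end{thm}

This class is tautological in cohomology, as is every even class in genus one (\cite{Pe}). In the opposite direction, Pandharipande and Schmitt (\cite[Theorem 6.1]{PS}) show that certain cyclic covers of $\PP^1$ define tautological zero-cycles.

The proof of Theorem \ref{thm:one} uses a pull-back and a product. If we allow the ambient space to be a space of covers, push-forwards of fundamental classes are enough.

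\begin{thm}\label{thm:37}
Let $X$ be the one-dimensional space of admissible $\Z/37$-covers of $1$-pointed genus one curves. The push-forwards to $X$, under tautological morphisms, of the fundamental classes of spaces of Galois covers of $\PP^1$ with three branch points span an infinite-dimensional subspace of $A^1(X)$.
\end{thm}

We do not decide the finitely many pairs $(g,n)$ with $g\geq 2$ which are not covered by Theorem \ref{thm:high}.

\section{Background and Notation}\label{sec:back}

\subsection{Chow groups}
We work over $\Qbar\subset\C$, and all Chow groups have rational coefficients. Base change to $\C$ is injective on Chow groups, so the results also hold over $\C$. The group $\Gal(\Qbar/\Q)$ acts on $A^*(\Mbar_{g,n})$ and on $A^*(\M_{g,n})$, and it fixes all tautological classes.

\subsection{Admissible Galois covers}
We follow \cite{SvZ}. Let $G$ be a finite group and $\xi=(\xi_1,\dots,\xi_b)\in G^b$. The stack $\mathcal{H}_{g,G,\xi}$ parametrizes smooth connected curves $C$ of genus $g$ with a faithful action of $G$ and points $y_1,\dots,y_b\in C$ in distinct orbits. The action is required to be free outside these orbits. The stabilizer of $y_i$ is required to be generated by $\xi_i$, acting on the tangent line by $\exp(2\pi i/\mathrm{ord}(\xi_i))$; we call $\xi_i$ the \emph{local monodromy} at $y_i$.

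The compactification $\Hbar_{g,G,\xi}$ by admissible covers is a smooth and proper Deligne--Mumford stack, possibly disconnected. The quotient curve defines a flat and quasi-finite map
\[
\delta\colon \Hbar_{g,G,\xi}\longrightarrow \Mbar_{g',b},\qquad\text{with}\qquad \delta^{-1}(\M_{g',b})=\mathcal{H}_{g,G,\xi}.
\]
For the trivial group one recovers $\Mbar_{g,b}$.

\subsection{$\mathcal{H}$-tautological classes}
The \emph{tautological morphisms} between products of these stacks are the products and compositions of the following maps (\cite{Li1}):
\begin{itemize}
\item \emph{restriction} of the action to a subgroup, with one point marked in each of its orbits in $\bigcup_i Gy_i$;
\item \emph{corestriction} along a surjection $G\to G'$, which replaces $C$ by its quotient by the kernel;
\item the map forgetting a marked free orbit;
\item the boundary maps and the diagonals.
\end{itemize}
By the $\mathcal{H}$-tautological rings $\RH^*\subseteq A^*$ we mean the smallest system of $\Q$-subalgebras which is preserved by push-forward and pull-back along tautological morphisms. These closure properties are all that we use.

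\subsection{Cycles from complex multiplication}\label{sec:cm}
Let $D\equiv 3 \pmod 4$ be a positive squarefree integer. Let $K=\Q(\sqrt{-D})\subset\C$, with ring of integers $\cO$. We write $\chi_D$ for the quadratic character attached to $K$, viewed either as a Dirichlet character modulo $D$ or as a Galois character. One has $\chi_D(-1)=-1$, and $\chi_D(\Nm\mathfrak{a})=1$ for every ideal $\mathfrak{a}\subseteq\cO$ prime to $D$.

Let $\mathrm{Ell}_D$ be the finite set of isomorphism classes of elliptic curves with endomorphism ring $\cO$. We identify an endomorphism with the number by which it acts on the tangent line. For $E\in\mathrm{Ell}_D$ and $\alpha\in\cO\smallsetminus\Z$, let
\[
\Gamma(E,\alpha):=\{(u_1,\dots,u_5,\alpha u_1,\dots,\alpha u_5)\}\subset E^{10}.
\]
On a dense open subset of $\Gamma(E,\alpha)$ the ten coordinates are distinct and non-zero. Marking the origin as well, we obtain a finite map from this subset to $\M_{1,11}$. Let $Z(E,\alpha)\in A^6(\M_{1,11})$ be the push-forward of its fundamental class, and set
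\[
z_D(\alpha):=\sum_{E\in\mathrm{Ell}_D}\bigl(Z(E,\alpha)-Z(E,\bar\alpha)\bigr).
\]
An element $\sigma\in\Gal(\Qbar/\Q)$ sends $Z(E,\alpha)$ to $Z(E^\sigma,\sigma\alpha)$. Therefore
\begin{equation}\label{eq:galois}
\sigma\, z_D(\alpha)=\chi_D(\sigma)\,z_D(\alpha).
\end{equation}

\section{An intersection formula}\label{sec:int}

The goal of this section is to show that $z_D\bigl(\frac{1+\sqrt{-D}}{2}\bigr)$ is the restriction of an $\mathcal{H}$-tautological class. For the two lemmas, $D$ may be any odd integer greater than $1$.

Let $A:=(\Z/D)^2$, with basis $e_1,e_2$. A free action of $A$ on an elliptic curve $E$ is an action by translations, so it is given by an isomorphism $\iota\colon A\to E[D]$. Write $E=\C/L$, and identify $E[D]$ with $L/DL$. The intersection form on $L$ is $\langle\lambda,\mu\rangle=\im(\bar\lambda\mu)/\mathrm{covol}(L)$. Define
\[
\nu(\iota):=\langle\iota(e_1),\iota(e_2)\rangle\in(\Z/D)^\times .
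\]
This is the exponent of the Weil pairing.

Let $\Heis(D)$ be the set $A\times\Z/D$ with the group law
\[
(v,s)(w,t)=\bigl(v+w,\;s+t+\tfrac12\det(v,w)\bigr).
\]
The commutator of $(v,s)$ and $(w,t)$ is the central element $(0,\det(v,w))$. The next lemma says that $\nu$ is a lifting invariant in the sense of Fried (\cite{Fr}).

\begin{lem}\label{lem:heis}
Let $F=E/E[D]$ and $f\in F$. The $A$-cover $E\to F$ lifts to a connected $\Heis(D)$-cover of $F$ branched only over $f$. For every such lift, the local monodromy over $f$ is $(0,\eta\,\nu(\iota)^{-1})$, where $\eta=\pm1$ is a universal sign.
\end{lem}

\begin{proof}
The group $\pi_1(F\smallsetminus f)$ is free on two loops $u,v$ with intersection number $1$, and their commutator is a loop around $f$. The monodromy of $E\to F$ is the composition of $\pi_1(F)=\frac1D L\to E[D]$ with $\iota^{-1}$. Hence the images of $u$ and $v$ in $A$ have determinant $\nu(\iota)^{-1}$. A lift of the cover is a choice of lifts of these two images to $\Heis(D)$. For any choice the commutator is $(0,\nu(\iota)^{-1})$. It generates the center, so the lifted cover is connected. The sign $\eta$ accounts for the orientation of the loop.
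\end{proof}

Let $B_n:=\Hbar_{1,A,(0,\dots,0)}$, with $n$ marked points. Its interior $B_n^\circ$ parametrizes tuples $(E,\iota,x_0,\dots,x_{n-1})$, where $x_0$ is the origin and the $x_i$ are distinct modulo $E[D]$. Thus $B_n^\circ$ is a scheme, open and dense in a fiber power of the universal elliptic curve with full level $D$ structure. The connected components of $B_n$ are the closures $B_n^a$ of the loci $\{\nu=a\}$, for $a\in(\Z/D)^\times$.

\begin{lem}\label{lem:comp}
One has $[B_n^a]\in\RH^0(B_n)$ for every $a$.
\end{lem}

\begin{proof}
Take the space of admissible $\Heis(D)$-covers of $n$-pointed genus one curves with local monodromy $(0,\eta a^{-1})$ at the first point and trivial local monodromy at the others. By Lemma \ref{lem:heis}, corestriction to $A$ maps this space onto $B_n^a$. Corestriction commutes with $\delta$, hence is quasi-finite. So the fundamental class pushes forward to a positive multiple of $[B_n^a]$.
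\end{proof}

Now let $D\geq 7$ be as in \S\ref{sec:cm}, and set
\[
\alpha:=\frac{1+\sqrt{-D}}{2},\qquad m:=\frac{D+1}{4},\qquad M:=\begin{pmatrix}0&-m\\1&1\end{pmatrix}\in\mathrm{Aut}(A),
\]
where $\im\alpha>0$. The numbers $\alpha$ and $\bar\alpha$ are the roots of $t^2-t+m$.

Let $T:=\Hbar_{1,A\times\Z/m,(0,\dots,0)}$, with six marked points. A point of its interior $T^\circ$ is a tuple $(E,\iota,R,x_0,\dots,x_5)$, where $R\in E$ has order $m$. We define two tautological morphisms $\phi,\phi'\colon T\to B_6$. The map $\phi$ restricts the action to $A$ and forgets the additional marked points. The map $\phi'$ is the corestriction along $(v,c)\mapsto Mv$. If $q\colon E\to E/\langle R\rangle$ is the quotient map, then $\phi$ and $\phi'$ send the above tuple to
\[
(E,\iota,x_0,\dots,x_5)\qquad\text{and}\qquad \bigl(E/\langle R\rangle,\;q\circ\iota\circ M^{-1},\;q(x_0),\dots,q(x_5)\bigr).
\]
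Finally, let $\pi,\pi'\colon B_{11}\to B_6$ be the forgetful maps which keep $(x_0,x_1,\dots,x_5)$ and $(x_0,x_6,\dots,x_{10})$, respectively. By Lemma \ref{lem:comp}, the class
\begin{equation}\label{eq:hD}
h_D:=\delta_*\Biggl(\;\sum_{a\in(\Z/D)^\times}\chi_D(a)\,[B_{11}^a]\cdot(\pi,\pi')^*(\phi,\phi')_*[T]\Biggr)
\end{equation}
lies in $\RH^6(\Mbar_{1,11})$.

\begin{prop}\label{prop:int}
The restriction of $h_D$ to $\M_{1,11}$ is a positive multiple of $z_D(\alpha)$.
\end{prop}

\begin{proof}
Since $\delta^{-1}(\M_{1,11})=B_{11}^\circ$, we have to study the fiber product
\[
\Sigma:=B_{11}^\circ\times_{B_6\times B_6}T .
\]
The map $\phi'$ does not change the quotient curve, so $\Sigma$ lies over $T^\circ$. In \textit{Step 1} we list the components of $\Sigma$, in \textit{Step 2} we show that they have multiplicity one, and in \textit{Step 3} we find their signs.

\vskip4pt
\noindent\textbf{Step 1.} A point of $\Sigma$ is a point $(E,\iota,x_0,\dots,x_{10})$ of $B_{11}^\circ$, together with a point $R\in E$ of order $m$ and an endomorphism $\beta$ of $E$ with kernel $\langle R\rangle$, such that
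\begin{equation}\label{eq:fix}
\beta\circ\iota=\iota\circ M\qquad\text{and}\qquad x_{5+i}=\beta x_i\quad\text{for } 1\leq i\leq 5 .
\end{equation}
The first condition gives $\mathrm{tr}(\beta)\equiv1\pmod D$. On the other hand,
\[
|\mathrm{tr}(\beta)|\leq 2\sqrt m=\sqrt{D+1}<D-1 .
\]
Hence $\mathrm{tr}(\beta)=1$, and $\beta^2-\beta+m=0$. It follows that $E\in\mathrm{Ell}_D$ and $\beta\in\{\alpha,\bar\alpha\}$.

Conversely, fix such a pair $(E,\beta)$. The kernel of $\beta$ is cyclic of order $m$, because $\beta$ is not divisible in $\cO$ by an integer greater than $1$. The first condition in \eqref{eq:fix} says that $\iota(e_2)=\beta\iota(e_1)$. So the choices of $\iota$ correspond to the generators of $E[D]$, which is a free $\cO/D$-module of rank one. The group $\mathrm{Aut}(E)=\{\pm1\}$ acts freely on the pairs $(\iota,R)$. Thus each pair $(E,\beta)$ gives the same number
\[
\tfrac12\,\bigl|(\cO/D)^\times\bigr|\cdot\bigl|(\Z/m)^\times\bigr|
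\]
of components of $\Sigma$, each a dense open subset of $\Gamma(E,\beta)$.

\vskip4pt
\noindent\textbf{Step 2.} Near a point of $\Sigma$, write $E=\C/(\Z+\Z\tau)$ and let $w_i\in\C$ represent $x_i$. This gives analytic coordinates on $B_6^\circ$, $B_{11}^\circ$, and $T^\circ$, in which $\phi$ is the identity. The map $\phi'$ has the form $(\tau,w)\mapsto(\gamma\tau,j(\tau)w)$, where $j$ is holomorphic and $\gamma$ is an integer matrix with eigenvalues $\pm\beta,\pm\bar\beta$. Locally, $\Sigma$ is then defined in $B_{11}^\circ$ by the six equations
\[
\gamma\tau=\tau,\qquad w_{5+i}=j(\tau)w_i\quad\text{for }1\leq i\leq 5 .
\]
As $\beta$ is not real, the two roots of the first equation are distinct. So the equations have independent differentials. The restriction of $(\pi,\pi')^*(\phi,\phi')_*[T]$ to $B_{11}^\circ$ is therefore the sum of the components found in \textit{Step 1}.

\vskip4pt
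\noindent\textbf{Step 3.} Fix a component, and write $E=\C/L$ with $L$ a fractional ideal of $\cO$. Let $\lambda\in L$ represent $\iota(e_1)\in L/DL$. Since $\mathrm{covol}(L)=\frac12\sqrt D\,\Nm(L)$, we have
\[
\nu(\iota)=\langle\lambda,\beta\lambda\rangle=\frac{\im(\beta)\,|\lambda|^2}{\mathrm{covol}(L)}=\pm\Nm(\lambda L^{-1}),
\]
with the sign $+$ for $\beta=\alpha$ and the sign $-$ for $\beta=\bar\alpha$. The ideal $\lambda L^{-1}$ is integral and prime to $D$. Hence $\chi_D(\nu(\iota))$ equals $1$ for $\beta=\alpha$, and $-1$ for $\beta=\bar\alpha$.

Multiplication by $D$ identifies $E/E[D]$ with $E$, and it has degree $D^{10}$ on $\Gamma(E,\beta)$. So $\delta_*$ sends the component to $D^{10}Z(E,\beta)$. Summing over the components gives the statement.
\end{proof}

\section{Non-vanishing of Heegner cycles}\label{sec:heeg}

Let $D$ be as in \S\ref{sec:cm}; the case $D=3$ is allowed. In this section we compare $z_D(\alpha)$ with a Heegner cycle on a Kuga--Sato variety.

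Choose an integer $N$ prime to $D$ which is a product of two coprime integers greater than $2$. Let $\cE\to Y$ be the universal elliptic curve with full level $N$ structure, and let $W$ be the Kuga--Sato compactification of the fiber power $\cE^{10}$ (\cite{Sch}). These varieties are defined over $\Q$. Recall that $W$ is obtained from the fiber power of the generalized elliptic curve by toric blow-ups, and that the singular fibers of the latter are split polygons over $\Q(\mu_N)$. Consequently:
\begin{equation}\label{eq:tori}
W\smallsetminus\cE^{10}\ \text{ is stratified by split tori defined over }\Q(\mu_N).
\end{equation}

The group $\{\pm1\}^{10}\rtimes S_{10}$ acts on $\cE^{10}$ and on $W$. Let $\varepsilon$ be the projector attached to the character which takes the value $-1$ on each transposition and on the inversion of each factor. The \emph{Heegner cycle} of discriminant $-D$ is
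\[
s_D:=\sum_{y}\varepsilon\,[\Gamma(\cE_y,\sqrt{-D})]\in A^6(W),
\]
where $y$ runs over the points of $Y$ with $\cE_y\in\mathrm{Ell}_D$. As in \eqref{eq:galois}, one has $\sigma s_D=\chi_D(\sigma)s_D$. Up to a non-zero factor, $s_D$ is the cycle of \cite{Zh} in weight $12$ and level $1$, for the trivial character of the class group of $K$.

The function $L(\Delta\otimes\chi_D,s)$ vanishes at its center $s=6$, because of the sign in its functional equation. We quote two theorems, in the special case that we need.

\begin{thm}[Zhang, {\cite[\S 0.3]{Zh}}]\label{thm:zhang}
The derivative of $L(\Delta,s)L(\Delta\otimes\chi_D,s)$ at $s=6$ is a non-zero multiple of the height of the $\Delta$-component of $s_D$. In particular, if this derivative is non-zero, then $s_D\neq0$ in $A^6(W)$.
\end{thm}

\begin{thm}[Bump--Friedberg--Hoffstein, \cite{BFH}]\label{thm:bfh}
For every finite set of primes containing $2$, there is a $D$ such that these primes split in $\Q(\sqrt{-D})$ and $L'(\Delta\otimes\chi_D,6)\neq0$. In particular, $L'(\Delta\otimes\chi_D,6)\neq0$ for infinitely many $D$.
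\end{thm}

\begin{prop}\label{prop:nonzero}
If $L'(\Delta\otimes\chi_D,6)\neq0$, then $z_D(\alpha)\neq0$ in $A^6(\M_{1,11})$ for every $\alpha\in\cO\smallsetminus\Z$.
\end{prop}

\begin{proof}
Write $\alpha=a+b\sqrt{-D}$, with $b\neq0$. We first claim that
\begin{equation}\label{eq:linear}
\varepsilon\,[\Gamma(E,\alpha)]=b^5\,\varepsilon\,[\Gamma(E,\sqrt{-D})]\qquad\text{in }A^5(E^{10}).
\end{equation}
Let $\varepsilon_2$ be the analogous projector on $E\times E$, and let $\Gamma_\beta$ be the graph of $\beta\in\cO$. The divisor $\Gamma_{\beta+\beta'}-\Gamma_\beta-\Gamma_{\beta'}+\Gamma_0$ is principal on each fiber $\{u\}\times E$, so its class is pulled back from the first factor. Such a class is fixed by the inversion of the second factor, and so is $\Gamma_0$. Both are then killed by $\varepsilon_2$, and $\beta\mapsto\varepsilon_2[\Gamma_\beta]$ is additive. It vanishes at $\beta=1$, since the diagonal is fixed by the transposition. Hence $\varepsilon_2[\Gamma_\alpha]=b\,\varepsilon_2[\Gamma_{\sqrt{-D}}]$. As $\varepsilon$ absorbs the five projectors $\varepsilon_2$ acting on the pairs of coordinates $(i,5+i)$, we obtain \eqref{eq:linear}.

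Suppose that $z_D(\alpha)=0$. Let $U\subset\cE^{10}$ be the complement of the divisors $\{x_i=0\}$ and $\{x_i=x_j\}$. The map $U\to\M_{1,11}$ is finite and \'etale, and the pull-back of $z_D(\alpha)$ is $|\cO^\times|$ times the restriction of
\[
c:=\sum_y\bigl([\Gamma(\cE_y,\alpha)]-[\Gamma(\cE_y,\bar\alpha)]\bigr)\in A^6(\cE^{10}).
\]
Thus $c$ is supported on the divisors that we have removed. Each of them is fixed pointwise by an inversion or by a transposition. Hence $\varepsilon c=0$.

By \eqref{eq:linear}, $\varepsilon c$ is the restriction of $2b^5s_D$. So $s_D$ is supported on $W\smallsetminus\cE^{10}$. By \eqref{eq:tori}, the Chow groups of this locus are spanned by the closures of the strata, and $s_D$ is fixed by $\Gal(\Qbar/\Q(\mu_N))$. Since $N$ is prime to $D$, this group contains an element $\sigma$ with $\chi_D(\sigma)=-1$. Then $s_D=\sigma s_D=-s_D$, so $s_D=0$.

On the other hand, $L(\Delta,6)\neq0$, since $\Delta$ is positive on the imaginary axis. This contradicts Theorem \ref{thm:zhang}.
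\end{proof}

For $D=3$ the hypothesis can be checked by hand.

\begin{lem}\label{lem:three}
One has $L'(\Delta\otimes\chi_3,6)\neq0$.
\end{lem}

\begin{proof}
For $y>0$ set $q=e^{-2\pi y/3}$. Since $\sin(2\pi n/3)=\frac{\sqrt3}{2}\chi_3(n)$, we have
\[
G(y):=\sum_{n\geq1}\chi_3(n)\tau(n)q^n=\frac{2}{\sqrt3}\,\im\Delta\Bigl(\frac{1+iy}{3}\Bigr),
\]
where $\tau(n)$ are the Fourier coefficients of $\Delta$. The transformation law of $\Delta$ under $z\mapsto -z/(3z-1)$ gives $G(1/y)=-y^{12}G(y)$. In particular $G(1)=0$, and
\[
\Bigl(\frac{3}{2\pi}\Bigr)^s\,\Gamma(s)\,L(\Delta\otimes\chi_3,s)=\int_1^\infty G(y)\,(y^{s-1}-y^{11-s})\,dy .
\]
The right-hand side vanishes at $s=6$, with derivative $2\int_1^\infty G(y)\,y^5\log y\,dy$. It is thus enough to show that $G(y)>0$ for $y>1$.

By the product formula, an argument of $\Delta\bigl(\frac{1+iy}{3}\bigr)$ is
\[
\theta=\frac{2\pi}{3}-12\sqrt3\,P(q),\qquad\text{where}\qquad P(q)=\sum_{n\geq1}\chi_3(n)\frac{\sigma_1(n)}{n}\,q^n .
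\]
For $y\geq1$ one has $q<1/8$. From $\sigma_1(n)\leq\binom{n+1}{2}$ we get
\[
|P'(q)-1|\leq(1-q)^{-3}-1<\tfrac12 .
\]
Hence $\theta$ is strictly increasing for $y\geq1$, with limit $2\pi/3$, and $\theta>\frac{2\pi}{3}-\frac{9\sqrt3}{4}>-\pi$. At $y=1$ the argument is a multiple of $\pi$, so it equals $0$. Therefore $0<\theta<2\pi/3$ for $y>1$, and $G(y)>0$.
\end{proof}

\section{The results in genus one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Theorem \ref{thm:bfh} and Propositions \ref{prop:int} and \ref{prop:nonzero}, the class $h_D$ has non-zero restriction to $\M_{1,11}$ for infinitely many $D$. By \eqref{eq:galois}, these restrictions are eigenvectors for $\Gal(\Qbar/\Q)$ with distinct characters $\chi_D$. So they are linearly independent.

Pull-back along a forgetful map is injective on Chow groups, and this settles all $n\geq11$. For $n\leq10$, the whole Chow ring of $\Mbar_{1,n}$ is spanned by the classes of the strata, by a theorem of Belorousski (\cite{Be}).
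\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
Let $\omega=e^{2\pi i/3}$. Taking the first fixed point as origin, the source of each cover is $E=\C/\Z[\omega]$, and the generator acts as $\omega$. Forget all marked points except the origin and the first two points of each of the five free orbits. The push-forward of our class restricts on $\M_{1,11}$ to a positive multiple of $Z(E,\omega)$.

If the class were tautological, then $Z(E,\omega)$ would be fixed by complex conjugation. This would give $z_3(\omega)=Z(E,\omega)-Z(E,\bar\omega)=0$, contradicting Proposition \ref{prop:nonzero} and Lemma \ref{lem:three}.
\end{proof}

\section{Beyond genus one}

We attach tails of distinct genera, as Pikaart (\cite{Pi}) does to produce odd cohomology in large genus.

\begin{proof}[Proof of Theorem \ref{thm:high}]
Pulling back along forgetful maps, we may assume $n=11-s$. Choose positive integers $g_1<\dots<g_s$ with sum $g-1$. Let $\Theta$ be the stable graph with a central vertex $v_0$ of genus one, which carries all the legs and is joined by one edge to a vertex of genus $g_i$ for each $i$. The vertex $v_0$ has valence $11$, and $\Theta$ has no non-trivial automorphisms. Let
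\[
\xi_\Theta\colon\Mbar_{1,11}\times P\longrightarrow\Mbar_{g,n},\qquad P:=\prod_{i=1}^s\Mbar_{g_i,1},
\]
be the glueing map. The classes ${\xi_\Theta}_*(h_D\times[P])$ lie in $\RH^{6+s}(\Mbar_{g,n})$, since \eqref{eq:hD} can be carried out with an additional factor $P$.

Let $\psi_i$ be the cotangent class on $\Mbar_{g_i,1}$, and let $\mathrm{pr}$ be the projection to the first factor. Define a linear map $\Psi\colon A^{6+s}(\Mbar_{g,n})\to A^6(\M_{1,11})$ by
\[
\Psi(x):=\mathrm{pr}_*\Bigl(\xi_\Theta^*(x)\cdot\prod_{i=1}^s\psi_i^{3g_i-3}\Bigr)\Big|_{\M_{1,11}} .
\]
After the proof of Theorem \ref{thm:one}, it suffices to show that
\begin{equation}\label{eq:inverse}
\Psi\bigl({\xi_\Theta}_*(h\times[P])\bigr)=\prod_{i=1}^s\frac{-1}{24^{g_i}\,g_i!}\cdot h|_{\M_{1,11}}\qquad\text{for all }h\in A^6(\Mbar_{1,11}).
\end{equation}

We use the excess intersection formula of \cite[Appendix A]{GP}. It expresses $\xi_\Theta^*{\xi_\Theta}_*(h\times[P])$ as a sum over stable graphs $\Theta'$ with two contractions $c_1,c_2\colon\Theta'\to\Theta$, such that no edge is contracted by both. For each term, one pulls back $h\times[P]$ along $c_1$, multiplies by $-\psi-\psi'$ for every edge contracted by neither map, and pushes forward along $c_2$. A term can be non-zero on $\M_{1,11}\times P$ only if $c_2^{-1}(v_0)$ is a single vertex $v$ of genus one and valence $11$. Recall also that the $\psi$ classes vanish on $\M_{1,11}$. There are two cases.

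Suppose $c_1(v)\neq v_0$. Then $h$ is pulled back from factors other than that of $v$. So the term is a sum of exterior products of a monomial in the $\psi$ classes of $\M_{1,11}$ with a class on $P$. Its contribution to \eqref{eq:inverse} is a homogeneous polynomial of degree $6$ in these $\psi$ classes, hence zero.

Suppose $c_1(v)=v_0$. Then $c_1^{-1}(v_0)$ is a stable graph of genus one with $11$ legs, containing a vertex of genus one and valence $11$. It must consist of $v$ alone. It follows that $\Theta'=\Theta$ and $c_1=c_2$. This term restricts to $h\times\prod_i(-\psi_i)$ on $\M_{1,11}\times P$. Since $\int_{\Mbar_{g_i,1}}\psi_i^{3g_i-2}=1/(24^{g_i}g_i!)$, we obtain \eqref{eq:inverse}.
\end{proof}

\section{Covers with three branch points}

In this section we prove Theorem \ref{thm:37}. Heegner points take the place of Heegner cycles, and Theorem \ref{thm:zhang} is replaced by a parity argument in the tradition of Heegner and Birch (\cite{Bi}; see also \cite{KL}).

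\subsection{The modular curve}
Let $\omega=e^{2\pi i/3}$, $K=\Q(\omega)$, $\cO=\Z[\omega]$, and $E=\C/\cO$. Fix a prime $\fn$ of $\cO$ of norm $37$.

The coarse space of $X$ is the modular curve $X_1(37)$. Let $J$ be the elliptic curve $y^2+y=x^3-x$, and let $\rho\colon X_0(37)\to J$ be its modular parametrization, with $\rho(\infty)=0$. Pushing forward to $X_0(37)$, applying $\rho$, and adding in $J$, we obtain a linear map
\[
\Phi\colon A^1(X)\longrightarrow J(\Qbar)\otimes\Q .
\]
We need the following known facts. The group $J(\Q)$ is infinite cyclic, and the Heegner point $Q:=\rho(E,E[\fn])$ of discriminant $-3$ is an odd multiple of a generator (\cite{Za}). The $2$-division polynomial $4x^3-4x+1$ has Galois group $S_3$, and the quadratic subfield of its splitting field is $\Q(\sqrt{37})$.

By Chebotarev's theorem, there are then infinitely many odd primes $p\equiv2\pmod 3$ for which the Hecke eigenvalue $a_p$ of $J$ is odd. Fix one of them, so that $\cO/p=\F_{p^2}$. The $p+1$ lines in $E[p]=\cO/p$ fall into two halves, according to whether the norm of a generator is a square in $\F_p$. For either half $S$, let
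\[
w_S:=\sum_{\ell\in S}\rho\bigl(E/\ell,\;(E[\fn]+\ell)/\ell\bigr)\in J(\Qbar).
\]
Let $L_p$ be the compositum of $K$ with the quadratic subfield of $\Q(\mu_p)$.

\begin{lem}\label{lem:stab}
The stabilizer of $w_S\in J(\Qbar)\otimes\Q$ in $\Gal(\Qbar/K)$ is $\Gal(\Qbar/L_p)$.
\end{lem}

\begin{proof}
The pair $(E,E[\fn])$ is defined over $K$. The group $\Gal(\Qbar/K)$ acts on $E[p]$ through $(\cO/p)^\times$, and the norm of this character is the cyclotomic character modulo $p$. So an element preserves $S$ if it fixes $L_p$, and otherwise exchanges $S$ with the other half $S'$. It remains to show that $w_S-w_{S'}\in J(L_p)$ has infinite order.

Since $L_p/\Q$ is Galois of degree $4$, the group $J(L_p)$ has no point of order $2$. Hence its torsion subgroup lies in $2J(L_p)$, and $J(\Q)\cap2J(L_p)=2J(\Q)$. The Hecke relation gives $w_S+w_{S'}=a_pQ$, which is not in $2J(\Q)$. Therefore $w_S-w_{S'}=a_pQ-2w_{S'}$ is not in $2J(L_p)$, and it has infinite order.
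\end{proof}

\subsection{The covers}
Identify $\cO/p$ with $(\Z/p)^2$ by means of the basis $1,\omega$. An element of $\cO/p$ of norm one then acts on $\Heis(p)$, fixing the center $Z$. Let
\[
H:=\Heis(p)\times\cO/\fn,\qquad G:=H\rtimes\langle\gamma\rangle,
\]
where $\gamma$ has order $3$ and acts as $\omega$. Note that $H/Z=\cO/p\fn$.

Let $t\in H$ lift $1\in\cO/p\fn$. Since $1-\omega$ is a unit modulo $p\fn$, the elements $\gamma$ and $t\gamma t^{-1}$ generate $G/Z$. They generate $G$, because $Z$ is the commutator subgroup of $H$. For the same reason that $1-\omega$ is a unit, every element of the coset $H\gamma$ is conjugate to an element of $Z\gamma$. So the inverse of the product $\gamma\cdot t\gamma t^{-1}$ is conjugate to $z\gamma$ for some $z\in Z$. One has $z\neq1$, for otherwise the non-abelian group $H$ would be the group of an unramified cover of a genus one curve.

Let $\mathcal{K}_p$ be the space of $G$-covers of $\PP^1$ with local monodromies $(z\gamma,\gamma,\gamma)$. It has dimension zero, and it is non-empty by the Riemann existence theorem. Let $H_1\subset\Heis(p)$ be the preimage of the line $\F_p\cdot1\subset\cO/p$. We define a tautological morphism
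\[
\kappa\colon\mathcal{K}_p\longrightarrow X
\]
by restricting to $H_1\times\cO/\fn$, corestricting to $\cO/\fn\cong\Z/37$, and forgetting all marked points but the first.

\begin{lem}\label{lem:push}
The element $\Phi(\kappa_*[\mathcal{K}_p])$ is a positive multiple of $w_S$, for one of the two halves $S$.
\end{lem}

\begin{proof}
Let $(C,y_1,y_2,y_3)$ be a point of $\mathcal{K}_p$. The curve $C/H$ is a cyclic triple cover of $\PP^1$ with three branch points, and $C/Z\to C/H$ is unramified. So $C/Z$ has genus one. Taking the image of $y_1$ as origin, we may identify $C/Z$ with $E$, so that $\gamma$ acts as $\omega$. The group $H/Z$ acts by translations, through an $\cO$-linear isomorphism $\cO/p\fn\to E[p\fn]$. Let $\lambda\in\cO/p=E[p]$ be the image of $1\in\cO/p$. Then $\kappa$ sends our point to the point of $X$ lying over
\[
\bigl(E/\ell,\;(E[\fn]+\ell)/\ell\bigr)\in X_0(37),\qquad\text{where }\ell=\F_p\lambda .
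\]

The quotient of $C$ by $\cO/\fn$ is a $\Heis(p)$-cover of $C/H$. It is branched over one point, with local monodromy $(z\gamma)^3=z^3$. By Lemma \ref{lem:heis}, $z$ determines the invariant $\nu$ of the induced action of $\cO/p$ on $E/E[\fn]$. This invariant is $37\langle\lambda,\omega\lambda\rangle=37\Nm(\lambda)$. Hence $\Nm(\lambda)$ is constant on $\mathcal{K}_p$, and all the lines $\ell$ lie in the same half $S$.

An element $u\in\cO/p$ of norm one defines an automorphism of $G$ which fixes $z$ and $\gamma$. It therefore acts on $\mathcal{K}_p$, replacing $\lambda$ by $u\lambda$. These elements act transitively on $S$, so all lines of $S$ occur with the same positive weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:37}]
A finite-dimensional subspace of $J(\Qbar)\otimes\Q$ is fixed pointwise by $\Gal(\Qbar/F)$ for some number field $F\supseteq K$. If the classes $\kappa_*[\mathcal{K}_p]$ spanned a finite-dimensional space, then by Lemmas \ref{lem:stab} and \ref{lem:push} one such field $F$ would contain all the fields $L_p$. This is impossible, since $L_p$ is ramified at $p$.
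\end{proof}

\end{document}
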